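\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{A short proof of the Lagrangian antisurgery theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haug showed that surgery along a sphere in a Lagrangian submanifold is realized by a Lagrangian immersion with one new double point, provided the sphere bounds a suitably framed isotropic disc. The trace of the surgery is then an immersed Lagrangian cobordism, which can be made embedded by adding a 1-handle. We give a short, self-contained proof of these results. Each of the two handles is given by one explicit formula, and no estimates are needed. Cylindrical ends are created only in the last step, by reparametrizing the base.
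\end{abstract}
\maketitle

\section{Introduction}

Which changes of topology can be carried out on a Lagrangian submanifold $L$ of a symplectic manifold $(M^{2n},\omega)$? The oldest example is the surgery of Lalonde--Sikorav \cite{LS} and Polterovich \cite{Pol}, which trades a transverse double point for a neck $D^1\times S^{n-1}$. Haug \cite{Haug} found an operation in the opposite direction, called \emph{antisurgery}, which performs a $k$-surgery for any $0\le k\le n-1$ and creates a double point. The purpose of this note is to give a simpler proof of his main results, Theorems 1.1 and 1.2 of \cite{Haug}.

\subsection*{Terminology and notation}
We take $L$ to be properly embedded. All modifications happen near a disc, so the proofs apply unchanged if $L$ has double points away from that disc; these simply persist. The coordinates on $T^*\R$ are $(t,\tau)$, and $T^*\R\times M$ carries the form $dt\wedge d\tau+\omega$.

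\subsection{Lagrangian antisurgery}
The \emph{trace} of the $k$-surgery along an embedding $\varphi\colon S^k\times D^{n-k}\to L$ is the result of attaching a $(k+1)$-handle to $[0,1]\times L$ along $\{1\}\times\varphi$. Its boundary consists of $L$ and the surgered manifold $L'$. An \emph{isotropic surgery disc} for $\varphi$ is an isotropic $(k+1)$-disc which meets $L$ cleanly, exactly in its boundary $\varphi(S^k\times\{0\})$, and which induces the framing given by $\varphi$. The precise definition, that of \cite{Haug}, is recalled in Section \ref{sec:discs}.

\begin{thm}[Haug]\label{thm:A}
Let $D$ be an isotropic surgery disc for $\varphi$ and let $U$ be a neighbourhood of $D$. Then $L'$ has a Lagrangian immersion into $M$ which coincides with $L$ outside $U$ and whose only singularity is a transverse double point $p\in U$. The trace of the surgery immerses as a Lagrangian cobordism $V\colon L'\leadsto L$, whose singular locus is the segment of double points $[\frac23,1]\times\{0\}\times\{p\}$ in the end corresponding to $L'$.
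\end{thm}

\subsection{Lagrangian cobordisms}
Following \cite{BC}, a Lagrangian cobordism $L'\leadsto L$ is a Lagrangian in $T^*[0,1]\times M$ which equals $[0,1]\times\{0\}\times L$ near $t=0$ and $[0,1]\times\{0\}\times L'$ near $t=1$. We allow it to be immersed. (In \cite{Haug} the ends lie at $\tau=1$, which differs by a translation.)

We postpone the condition on the ends for as long as possible. We construct an \emph{embedded} Lagrangian $W\subset T^*[0,1]\times M$ whose boundary components merely \emph{project} to $L$ and $L'$. The cobordism $V$ is the pull-back of $W$ along a function $[0,1]\to[0,1]$ which is constant near $0$ and $1$.

\subsection{Desingularization}
Lagrangian surgery at $p$ turns $L'$ into an embedded Lagrangian $L^\sharp$. Such a \emph{resolution} depends on an ordering of the two sheets, an adapted Darboux chart and a profile curve, and it has a \emph{size}; see Section \ref{sec:res}.

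\begin{thm}[Haug]\label{thm:B}
The sheets of $L'$ at $p$ can be ordered so that the following holds in every adapted chart. Each resolution $L^\sharp$ of sufficiently small size is the end of an embedded Lagrangian cobordism $V^\sharp\colon L^\sharp\leadsto L$, diffeomorphic to $[0,1]\times L$ with a $(k+1)$-handle and then a 1-handle attached. The cobordism $V^\sharp$ coincides with $V$ outside any prescribed neighbourhood of the singular locus, once the neck of $L^\sharp$ is close enough to $p$.
\end{thm}

The last proviso is clearly necessary; in \cite{Haug} it is built into the definition of a resolution. We prove the theorem by modifying $W$, where the two sheets over $p$ are still disjoint, and then pulling back as before.

\subsection{Relation to other work}
Haug's $(k+1)$-handle is adapted from Dimitroglou Rizell's Legendrian ambient surgery \cite{DR}. It is glued from two singular graphs, uses cut-off functions with derivative bounds, and is fitted into a neighbourhood of $D$ by an estimate. Hicks \cite[Section 3]{Hicks} obtains the handle from the model in \cite{ALP} by general results on cutting cobordisms. We start instead from a model for $L$ which is invariant under fibrewise scaling. Then \emph{any} compactly supported modification can be implanted, and a very crude one suffices. The normal form that this requires is proved in full by Moser's method; its counterpart is outlined in \cite[Section 2.2]{Haug}. The cubic at the centre of our model goes back to \cite{Arn,ALP}, and generating families were used to attach handles to Legendrians in \cite{BST}.

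For Theorem \ref{thm:B}, Haug takes the surgery trace of Biran--Cornea \cite[Section 6.1]{BC}, adjusts it by a Hamiltonian cut-off in a Weinstein neighbourhood, and matches it to $V$ by solving a singular differential equation. We replace these steps by the Morse lemma and formula \eqref{eq:handle}. As in \cite{BC}, our 1-handle fills the spheres of the neck by discs. The formula is a variant of the Lagrangian suspension of a rotation; compare the flow handles of \cite{MW}. The pull-back is the familiar device of slowing down a suspension, and is treated in general in \cite{KS}. We do not revisit Haug's application to Clifford and Chekanov tori.

\section{Lagrangian antisurgery}

Let $W\subset T^*[0,1]\times M$ be Lagrangian and let $a$ be a regular value of $t|_W$. The \emph{slice} $W_a$ is the projection $W\cap\{t=a\}\to M$. It is a Lagrangian immersion. Indeed, its differential can only kill multiples of $\partial_\tau$, and $\partial_\tau$ is not tangent to $W$ because its symplectic dual $\pm dt$ does not vanish on $TW$.

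\subsection{The local model}
Put $m=n-k-1$. On $T^*\R^n=T^*\R^{k+1}\times T^*\R^m$ we use coordinates $(x,y,z,w)$ and the form $\omega_0=dx\wedge dy+dz\wedge dw$. Write $v=(u,z)\in\R\times\R^m$. Our models for $L$ and $D$ are
\[
\Lambda=\{(x,2ux,z,0) : |x|=1\}\cong S^k\times\R^{n-k},
\qquad
D_0=\{(x,0,0,0):|x|\le1\}.
\]
The sphere $S_0=\partial D_0\subset\Lambda$ is framed by the coordinates $v$.

Choose a smooth non-increasing function $b\colon\R\to\R$ with $b(r)=2-r$ for $r\le\frac32$ and $b(r)=0$ for large $r$. Set
\[
g(v)=u\,b(|v|^2),\qquad G(t,x,v)=u(|x|^2-1)+t\,g(v).
\]
We regard $G$ as a generating family with fibre variable $u$. Denoting partial derivatives by subscripts, this means that we consider
\[
\Gamma=\{(t,x,v): 0\le t\le1,\ |x|^2+t\,g_u(v)=1\}
\]
and the map
\begin{equation}\label{eq:iota}
\iota\colon\Gamma\to T^*[0,1]\times T^*\R^n,\qquad
(t,x,v)\mapsto(t,\ g;\ x,\ 2ux,\ z,\ t\,g_z).
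\end{equation}
As $t$ grows, the spheres $S^k\times\{v\}\subset\Lambda$ with small $v$ shrink along $D_0$ and disappear.

\begin{prop}\label{prop:model}
The map $\iota$ is a Lagrangian embedding. Its image, also denoted by $\Gamma$, has the following properties.
\begin{enumerate}
\item It agrees with $[0,1]\times\{0\}\times\Lambda$ outside a compact set, and $\Gamma_0=\Lambda$.
\item The function $t|_\Gamma$ has a single critical point, which lies over $t=\frac12$ and is nondegenerate of index $k+1$. Its descending disc has boundary $S_0$ and induces the framing $v$.
\item The only singularity of $\Gamma_1$ is a transverse double point at the origin. Near the two points above it, $\Gamma$ consists of the graphs of $\pm dF$. Here $F$ is a function of $t$ and $q=(x,z)$, defined near $(1,0)$, such that $F_t>0$ and each $F(t,\cdot)$ has a nondegenerate critical point at $q=0$.
\end{enumerate}
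\end{prop}

\begin{proof}
At a point of $\Gamma$ with $x=0$ we have $g_u=1/t\ge1$. Since $g_u=b+2u^2b'\le b$, this forces $|v|\le1$. Hence
\begin{equation}\label{eq:cubic}
g=u(2-u^2-|z|^2),\qquad g_u=2-3u^2-|z|^2
\qquad\text{near }\Gamma\cap\{x=0\}.
\end{equation}

The vector $(g_u,2x)$ does not vanish on $\Gamma$. It is the $(t,x)$-derivative of the defining equation, so $\Gamma$ is smooth. It is also the $u$-derivative of the components $(\tau,y)$ of \eqref{eq:iota}, so $\iota$ is an immersion. The form $\tau\,dt+y\,dx+w\,dz$ pulls back to $dG-G_u\,du$, and $G_u=0$ on $\Gamma$. Thus $\iota$ is Lagrangian. Property (1) holds because $g$ has compact support.

Suppose that two distinct points of $\Gamma$ have the same $(t,x,y,z,w)$. They differ only in $u$, so $y=2ux$ gives $x=0$. By \eqref{eq:cubic} the two values of $u$ are opposite, and then $w=-2tuz$ gives $z=0$. The points are therefore
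\[
x=0,\quad z=0,\quad u=\pm\sqrt{(2-1/t)/3},\qquad t>\tfrac12 .
\]
The coordinate $\tau=u(2-u^2)$ takes different values at them, so $\iota$ is an embedding. We also see that $\Gamma_1$ has exactly one multiple point, a double point at the origin.

Near its two preimages, the equation of $\Gamma$ has the smooth solutions $u=\pm u(t,q)$ with $u(t,q)>0$. As $G$ is odd in $u$, the two sheets are the graphs of $\pm dF$, where $F$ is the value of $G$ at $u=u(t,q)$. Explicitly,
\[
dF=g\,dt+2u(t,q)\,(x\,dx-t\,z\,dz),\qquad g>0 .
\]
This proves (3); the double point is transverse because the Hessian of $F(1,\cdot)$ is nondegenerate.

At a critical point of $t|_\Gamma$ we have $x=0$ and $dg_u=0$, so $v=0$ and $t=\frac12$ by \eqref{eq:cubic}. For $|v|<\frac12$ we have $g_u=2-3u^2-|z|^2>1$. On this part of $\Gamma$ we may thus use $x\in D^{k+1}$ and $v$ as coordinates, and
\[
t=\frac{1-|x|^2}{g_u}=\frac12-\frac{|x|^2}{g_u}+\frac{3u^2+|z|^2}{2g_u}.
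\]
Multiplying $x$, $u$ and $z$ by positive functions of $v$ turns this into a Morse chart, in which the descending disc is $\{v=0\}$. This proves (2).
\end{proof}

\subsection{Isotropic surgery discs}\label{sec:discs}

\begin{defn}[{\cite[Definition 2.1]{Haug}}]
An \emph{isotropic surgery disc} consists of
\begin{enumerate}
\item an isotropic embedding $j\colon D^{k+1}\to M$, with image $D$ and boundary $S$, such that $D\cap L=S$ and the outward radial vector field $X$ along $S$ is nowhere tangent to $L$;
\item a splitting $(TD)^\omega=TD\oplus E$ and a symplectic trivialization $\Psi\colon D\times\C^m\to E$ with $\Psi(S\times\R^m)\subset TL$.
\end{enumerate}
\end{defn}

Let $Y$ be a section of $TL|_S$ with $\omega(X,Y)=1$. Then $Y,\Psi(e_1),\dots,\Psi(e_m)$ frame the normal bundle of $S$ in $L$. We call $D$ a surgery disc \emph{for $\varphi$} if $\varphi(\cdot,0)=j|_{S^k}$ and the framing given by $\varphi$ is homotopic to this one.

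\begin{lem}\label{lem:normal}
Let $U$ be a neighbourhood of $D$, and let $B\subset T^*\R^n$ be an open ball containing $D_0$, of any radius. There are a constant $c>0$ and an embedding $\phi\colon B\to U$ extending $j$ such that
\[
\phi^*\omega=c\,\omega_0,\qquad \phi^{-1}(L)=\Lambda\cap B,
\]
and $\phi$ matches the framings of $S_0$ and $S$ up to homotopy.
\end{lem}

\begin{proof}
\emph{A smooth chart.} Since $L$ is Lagrangian, the $E$-component of $Y$ lies in $\Psi(S\times\R^m)$. Subtracting it, we may assume that $Y$ lies in $E^\omega$. At each point of $D$, the Lagrangian complements of $TD$ in $E^\omega$ form an affine space. Along $S$, those containing $Y$ form a non-empty affine subspace. A partition of unity therefore gives a Lagrangian complement $P$ over $D$ which contains $Y$ along $S$.

Define a symplectic bundle isomorphism $A\colon T(T^*\R^n)|_{D_0}\to TM|_D$ by $dj$ in the $x$-directions, by the dual frame of $P$ in the $y$-directions, and by $\Psi$ in the $(z,w)$-directions. Along $S_0$ it sends $x\cdot\partial_y$ to $Y$, since $Y\in P$ is $\omega$-orthogonal to $TS$ and $\omega(X,Y)=1$. So it sends $T\Lambda$ to $TL$ and matches the framings.

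Extend $j$ and $A$ smoothly to $|x|<1+\varepsilon$, and choose a metric on $M$ in which $L$ is totally geodesic near $S$. Write $\eta=(y,z,w)$ and put
\[
\phi_0(x,\eta)=\exp_{j(x)}\big(A_x(0,\eta)\big)
\quad\text{on}\quad N_\varepsilon=\{|x|<1+\varepsilon,\ |\eta|<\varepsilon\}.
\]
Then $d\phi_0=A$ along $D_0$. Moreover $\phi_0$ maps $\Lambda$ into $L$, because $\Lambda$ is linear in $\eta$. As $D\cap L=S$, for small $\varepsilon$ the map $\phi_0$ is an embedding into $U$ with $\phi_0^{-1}(L)=\Lambda\cap N_\varepsilon$.

\emph{Moser's argument.} The closed form $\Omega=\phi_0^*\omega-\omega_0$ vanishes at the points of $D_0$ and restricts to zero on $\Lambda$. Contract $N_\varepsilon$ by scaling first $\eta$ and then $x$ to zero. Points of $D_0$ stay in $D_0$, and points of $\Lambda$ move inside $\Lambda$ until they reach $D_0$. Hence the primitive $\alpha$ of $\Omega$ given by the homotopy formula also vanishes at the points of $D_0$ and restricts to zero on $\Lambda$.

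Near $D_0$ the forms $\omega_s=\omega_0+s\Omega$, $0\le s\le1$, are symplectic, and $\Lambda$ is Lagrangian for each of them. So the vector field $Z_s$ defined by $\omega_s(Z_s,\cdot)=-\alpha$ vanishes on $D_0$ and is tangent to $\Lambda$. Its flow $\psi_s$ exists near $D_0$, fixes $D_0$, preserves $\Lambda$, and satisfies $\psi_s^*\omega_s=\omega_0$. After shrinking $\varepsilon$, the map $\phi_1=\phi_0\circ\psi_1$ has all the required properties with $c=1$, but with $N_\varepsilon$ in place of $B$.

\emph{Rescaling.} Take a diffeomorphism $\R^{k+1}\to\{|x|<1+\varepsilon\}$ which is the identity near $D^{k+1}$. Let $\rho$ be its cotangent lift times the identity of $T^*\R^m$, and let
\[
\delta_c(x,y,z,w)=(x,\ cy,\ \sqrt c\,z,\ \sqrt c\,w).
\]
Both maps fix $D_0$, pull back $\Lambda$ to $\Lambda$, and preserve the homotopy class of the framing. Also $\delta_c^*\omega_0=c\,\omega_0$, and $\delta_c\rho(B)\subset N_\varepsilon$ for small $c$. Take $\phi=\phi_1\circ\delta_c\circ\rho$.
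\end{proof}

\subsection{Cylindrical ends}
Fix a smooth function $\beta\colon[0,1]\to[0,1]$ with $\beta=0$ on $[0,\frac13]$, $\beta=1$ on $[\frac23,1]$, and $\beta'>0$ in between. Let $W\subset T^*[0,1]\times M$ be a properly embedded Lagrangian with boundary $W\cap\{t=0,1\}$. Assume that $0$ and $1$ are regular values of $t|_W$, and that $W$ agrees with $[0,1]\times\{0\}\times L$ outside a compact set. Its \emph{pull-back} $\beta^*W$ is the map
\begin{equation}\label{eq:pullback}
\{(s,(t,\tau,e))\in[0,1]\times W: t=\beta(s)\}\to T^*[0,1]\times M,
\qquad (s,(t,\tau,e))\mapsto(s,\beta'(s)\tau,e).
\end{equation}

\begin{lem}\label{lem:ends}
The pull-back $\beta^*W$ is an immersed Lagrangian cobordism $W_1\leadsto W_0$ whose domain is diffeomorphic to $W$. It is embedded over $(\frac13,\frac23)$, and elsewhere it equals
\[
[0,\tfrac13]\times\{0\}\times W_0\ \cup\ [\tfrac23,1]\times\{0\}\times W_1 .
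\]
\end{lem}

\begin{proof}
Over $(\frac13,\frac23)$, the map \eqref{eq:pullback} is the image of the interior of $W$ under a symplectomorphism. Over the rest of $[0,1]$ it has the stated form, since $\beta'=0$ there. Choose a collar $(1-\varepsilon,1]\times W_1$ of $W$ whose first coordinate is $t$. The corresponding part of the domain is $\beta^{-1}((1-\varepsilon,1])\times W_1$, and similarly at $t=0$. So the domain is $W$ with its collars lengthened. On these collars the map is a Lagrangian immersion, because it retains $s$, the slices are immersed, and $ds\wedge d(\beta'\tau)=dt\wedge d\tau$.
\end{proof}

\subsection{Implanting the model and proof of Theorem \ref{thm:A}}\label{sec:proofA}
Choose $B$ so large that $\Gamma$ differs from $[0,1]\times\{0\}\times\Lambda$ only over a compact subset of $B$, and take $\phi$ from Lemma \ref{lem:normal}. Both theorems are unaffected by rescaling $\omega$ and $\tau$ by the same constant, so we may assume $c=1$ and identify $B$ with $\phi(B)\subset U$. Let $W$ be the embedded Lagrangian which equals $\Gamma$ over $B$ and $[0,1]\times\{0\}\times L$ over $M\smallsetminus B$.

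We use the basic fact of Morse theory that a cobordism carrying a Morse function with one critical point is the trace of the surgery along the boundary of the descending disc, framed by a trivialization of the normal bundle of that disc \cite[Theorem 3.13]{Mil}. By Proposition \ref{prop:model}(1) and (2), $W_0=L$ and $W$ is the trace of the surgery along $\varphi$. Hence $W_1$ is a Lagrangian immersion of $L'$ which agrees with $L$ outside $U$. By Proposition \ref{prop:model}(3), its only singularity is a transverse double point $p\in U$. By Lemma \ref{lem:ends}, $V=\beta^*W$ is the required cobordism. \qed

\section{Desingularization}

\subsection{Resolutions of the double point}\label{sec:res}
Order the sheets of $L'$ at $p$ as $(L'_-,L'_+)$, where $L'_\pm$ is the graph of $\pm dF(1,\cdot)$. A Darboux chart $\zeta$ onto a ball about $0\in\C^n$ is \emph{adapted} if in it $L'$ consists of $L'_-=\R^n$ and $L'_+=i\R^n$. Fix any such chart.

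A \emph{profile curve} is an embedding $\gamma\colon\R\to\C$ such that, for some $\kappa>0$, we have $\gamma(r)=r$ for $r\le-\kappa$ and $\gamma(r)=ir$ for $r\ge\kappa$, while $\gamma(r)$ lies in the open second quadrant for $|r|<\kappa$. The resolution $L^\sharp$ replaces the discs of radius $\kappa$ in the two sheets by the \emph{neck}
\[
\{\gamma(r)\nu: |r|\le\kappa,\ \nu\in S^{n-1}\subset\R^n\},
\]
which is required to lie in the chart. Its \emph{size} is the area between $\gamma$ and the axes, and its \emph{radius} is $\varrho=\max_{|r|\le\kappa}|\gamma(r)|$.

\subsection{Straightening the two sheets}
The line $\{1\}\times\R\times\{p\}$ meets $W$ in exactly two points. Let $I$ be the segment joining them. We show that near $I$ the Lagrangian $W$ looks like the union of half-spaces
\[
\Pi=\{t\le0,\ \tau=-\tfrac\pi4\}\times\R^n\ \cup\ \{t\le0,\ \tau=\tfrac\pi4\}\times i\R^n\ \subset\ T^*\R\times\C^n .
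\]

\begin{lem}\label{lem:straight}
There are Darboux coordinates $(\tilde t,\tilde\tau,\tilde\zeta)$ near $I$ in which $W=\Pi$ and $I=\{0\}\times[-\frac\pi4,\frac\pi4]\times\{0\}$. Moreover, $\tilde t$ is an increasing function of $t$, and on $\{t=1\}$ we have $\tilde t=0$ and $\tilde\zeta=\zeta$.
\end{lem}

\begin{proof}
Near $I$, the Lagrangian $W$ consists of the graphs of $\pm dF$ from Proposition \ref{prop:model}(3). The Morse lemma with parameters \cite[Appendix C.6]{Hor} gives coordinates $\tilde q=\tilde q(t,q)$, centred at $q=0$ and smooth in $t$, such that $F(t,q)=F(t,0)+Q(\tilde q)$ for a fixed quadratic form $Q$. Since $F_t>0$, we may use $\tilde t=\frac4\pi(F(t,0)-F(1,0))$ in place of $t$. Then
\[
F=\mathrm{const}+\tfrac\pi4\,\tilde t+Q(\tilde q).
\]
In the cotangent coordinates associated with $(\tilde t,\tilde q)$, the two sheets are therefore $\{\tilde t\le0,\ \tilde\tau=\pm\frac\pi4\}\times\operatorname{graph}(\pm dQ)$. On $\{t=1\}$, the last $2n$ coordinates come from a Darboux chart $\zeta_0$ of $M$ at $p$, in which $L'_\pm=\operatorname{graph}(\pm dQ)$. Composing these $2n$ coordinates with $\zeta\circ\zeta_0^{-1}$ gives $\tilde\zeta$.
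\end{proof}

\subsection{A Lagrangian 1-handle}
Write the profile curve as $\gamma(r)=R(r)e^{i\theta(r)}$ with $\frac\pi2\le\theta\le\pi$. For $r\in\R$ and $\xi\in\R^n$ with $|\xi|\le R(r)$, define
\begin{equation}\label{eq:handle}
h(r,\xi)=\Big(\tfrac12\big(|\xi|^2-R(r)^2\big),\ \ \tfrac{3\pi}4-\theta(r),\ \ e^{i\theta(r)}\xi\Big)\in T^*\R\times\C^n .
\end{equation}

\begin{prop}\label{prop:handle}
The map $h$ is a Lagrangian embedding. Its image $H$ is obtained from $\Pi$ by attaching a 1-handle, and agrees with $\Pi$ outside the box
\[
K_\varrho=\{-\varrho^2/2\le t\le0,\ |\tau|\le\tfrac\pi4,\ |\zeta|\le\varrho\}.
\]
Zero is a regular value of $t|_H$, and the slice $H_0$ is the resolution of $\R^n\cup i\R^n$ with profile $\gamma$.
\end{prop}

\begin{proof}
From $h(r,\xi)$ one recovers smoothly first $\theta$, then $\xi$, then $R$, and hence $r$. So $h$ is an embedding. The form on $\C^n$ pulls back to $(\xi\cdot d\xi)\wedge d\theta$. Since $dR\wedge d\theta=0$, the form $dt\wedge d\tau$ pulls back to $-(\xi\cdot d\xi)\wedge d\theta$. So $h$ is Lagrangian.

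For $r\le-\kappa$ and $r\ge\kappa$ we have $\theta=\pi$ and $\theta=\frac\pi2$ respectively, and $R=|r|$. There $h$ parametrizes $\Pi$ with the two half-balls $\{|\zeta|^2-2t<\kappa^2\}$ removed. Removing these does not change the diffeomorphism type. The remaining part $\{|r|\le\kappa\}$ is a copy of $[-\kappa,\kappa]\times D^n$, attached along $\{\pm\kappa\}\times D^n$. It lies in $K_\varrho$, as do the half-balls. Finally, $t=0$ exactly where $|\xi|=R(r)$. There $dt\ne0$, and $e^{i\theta}\xi=\gamma(r)\,\xi/|\xi|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Suppose first that the radius $\varrho$ is so small that $K_\varrho$ lies in the coordinate neighbourhood of Lemma \ref{lem:straight}. Replace $\Pi$ by $H$ there. This gives an embedded Lagrangian $W^\sharp$, obtained from $W$ by attaching a 1-handle, with slices $W^\sharp_0=L$ and $W^\sharp_1=L^\sharp$. Both slices are embedded. By Lemma \ref{lem:ends},
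\[
V^\sharp=\beta^*W^\sharp
\]
is an embedded Lagrangian cobordism $L^\sharp\leadsto L$, and it has the asserted topology.

The cobordisms $V$ and $V^\sharp$ differ only at points $(s,\beta'(s)\tau,e)$ with $(\beta(s),\tau,e)\in K_\varrho$. As $\varrho\to0$, the compact sets $K_\varrho$ decrease to $I$, on which $t=1$ and $e=p$. Where $\beta(s)=1$ we have $s\ge\frac23$ and $\beta'(s)=0$. So for small $\varrho$, the two cobordisms agree outside any prescribed neighbourhood of $[\frac23,1]\times\{0\}\times\{p\}$.

It remains to allow a profile $\gamma$ of small size whose radius is not small. Scaling down a fixed profile gives a profile $\gamma_0$ of the same size to which the above applies. Let $\Delta\subset\C$ be the part of the open half-plane $\{\operatorname{Im}>\operatorname{Re}\}$ within the radius of the chart. The arcs $\gamma_0\cap\Delta$ and $\gamma\cap\Delta$ agree outside a compact set and cut off equal areas. They are therefore related by a compactly supported Hamiltonian isotopy of $\Delta$. Let $\Sigma\subset T^*[\frac23,1]\times\Delta$ be its Lagrangian suspension, taken cylindrical near the ends. Scalar multiplication $\Delta\times S^{n-1}\to\C^n$ is an embedding and pulls the symplectic form back to the area form of $\Delta$. Hence it turns $\Sigma\times S^{n-1}$ into an embedded Lagrangian cylinder between the two resolutions within the chart. Inserting this cylinder into the end of the cobordism for $\gamma_0$ gives the cobordism for $\gamma$, with the same topology. \qed

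\end{document}
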